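# Folding the boundary: a short proof of the classification of hyperbolic Coxeter groups with Sierpiński or Menger boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danielski, Kapovich and Świątkowski characterized, in terms of nerves, the hyperbolic Coxeter groups whose boundary is the Sierpiński curve or the Menger curve. The hard step is that a Sierpiński boundary forces a planar nerve. We prove this step by an elementary argument that draws the 1-skeleton of the nerve in the boundary as a minor, and we deduce the full theorem. The proof uses no peripheral subgroups, no doubling of groups and no Poincaré duality groups.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $W_R$ be the subgroup generated by $R\subset S$. The system is *indecomposable* if it is not a direct product of nontrivial Coxeter systems. Its *nerve* $L$ is the simplicial complex whose simplices are the nonempty sets $R$ with $W_R$ finite. The edge $\{s,t\}$ is labelled by the order of $st$.

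A *labelled suspension* is a full subcomplex that is the join of a simplex and two nonadjacent vertices, with all joining edges labelled 2. The nerve is *unseparable* if it is connected and is not separated by a simplex, a pair of nonadjacent vertices or a labelled suspension. It is *planar* if it embeds in $\mathbb R^2$. Finally, $\operatorname{pcd}(L)$ is the largest $n$ such that $\widetilde H^n(L\setminus\Delta)\neq0$ for some closed simplex $\Delta$, possibly empty.

**Theorem** (Danielski–Kapovich–Świątkowski [DKS]). *Let $(W,S)$ be indecomposable, with $W$ infinite and word hyperbolic.*

1. *$\partial W$ is homeomorphic to the Sierpiński curve if and only if $L$ is unseparable, planar and not a 3-cycle.*
2. *$\partial W$ is homeomorphic to the Menger curve if and only if $L$ is unseparable, $\operatorname{pcd}(L)=1$ and $L$ is not planar.*

### Previous work

Świątkowski [Sw] settled the case of planar nerves. He left open whether a Sierpiński boundary forces a planar nerve. Nonplanar graphs were later found in the boundaries of special classes of Coxeter groups:

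- by Dani, Haulmark and Walsh [DHW], for right-angled groups with 1-dimensional nerve;
- by Danielski [Dan], for further right-angled groups;
- by Haulmark, Hruska and Sathaye [HHS], when the nerve is a complete graph.

The only general proof I know is that of [DKS], which expands a sketch of Bourdon and Kleiner [BK]. It passes from a Sierpiński boundary to a planar nerve through the following results.

- The stabilizers of peripheral circles are quasiconvex and form finitely many conjugacy classes [KK].
- They are conjugate to special subgroups, by a criterion from [BK].
- The double of $W$ along them is hyperbolic with boundary $S^2$ [KK]. This uses the Bestvina–Feighn combination theorem.
- The double has index two in a Coxeter group [DKS].
- That group is a virtual Poincaré duality group [BM].
- Its nerve is therefore a sphere, by Davis's classification [Da, Theorem 10.9.2].

### What is new

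The theorem is known, and the contribution here is the proof. All six results above are replaced by two elementary facts. Say that a finite graph $G$ is a *minor* of a space $X$ if $G$ is obtained from a finite graph embedded in $X$ by collapsing disjoint subtrees.

- **Proposition 4.** Suppose that $\partial W$ is locally path connected, and that the fixed set of each generator is nowhere dense and has connected sides. Then the 1-skeleton of $L$ is a minor of $\partial W$.
- **Lemma 5.** The conditions on fixed sets hold automatically in the Sierpiński curve and in the circle.

The circle case removes the other use of Davis's classification in [DKS].

The remaining steps follow known lines and are proved in Section 5. The tree argument in Step 2 is a direct proof of the special case we need of a theorem of Mihalik and Tschantz [MT]. The coning in Step 4 follows [Sw].

## 2. Background

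Throughout, $(W,S)$ is as in the Theorem, $X=\partial W$, and $G$ is the 1-skeleton of $L$.

### Three quoted theorems

These are also used in the earlier proof, the third through [Sw]. None of them says that a nerve is planar, and none is used in Sections 3 and 4.

**(A)** If a hyperbolic group has 1-dimensional boundary and does not split over a finite or two-ended subgroup, then its boundary is a circle, a Sierpiński curve or a Menger curve [KK, Theorem 4; Theorem 1 in the arXiv version].

**(B)** $\dim X=\operatorname{vcd}(W)-1=\operatorname{pcd}(L)$. The two equalities are [BM, Corollary 1.4] and [Da, Corollary 8.5.5].

**(C)** If the nerve of a Coxeter system triangulates $S^2$, then its Davis complex has visual boundary $S^2$ [DJ, Theorem 3b.2]. The Davis complex of a special subgroup is a convex subcomplex [Sw, Appendix]. So the Gromov boundary of a hyperbolic special subgroup embeds in this sphere.

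We also use that both curves are connected, locally path connected and 1-dimensional, and that no finite set disconnects either of them. The Menger curve does not embed in $S^2$.

### Coxeter groups

Write $|w|$ for word length, and put
$$D(w)=\{s\in S:|sw|<|w|\},\qquad H_s=\{w:s\in D(w)\}.$$
Then $W=H_s\sqcup sH_s$. Facts (F1)–(F3) are standard [Da, Chapter 4].

**(F1)** Every edge $\{w,wt\}$ of the Cayley graph between $H_s$ and $sH_s$ satisfies $wt=sw$.

**(F2)** Given $R\subset S$, each $w$ factors uniquely as $w=p(w)f(w)$ with $p(w)\in W_R$ and $D(f(w))\cap R=\emptyset$. Moreover $|w|=|p(w)|+|f(w)|$.

**(F3)** The group $W_{D(w)}$ is finite. If $w\in W_R$, then $D(w)\subset R$.

**(F4)** Since $W$ is infinite and indecomposable, $W_R$ has infinite index whenever $R\neq S$ [De, Proposition 4.2].

The group $W_R$ is two-ended exactly when $R$ is a pair of nonadjacent vertices or spans a labelled suspension [Da, Theorem 8.7.3]. The complement of a full subcomplex deformation retracts to the full subcomplex on the remaining vertices. Hence:

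**(U)** $L$ is unseparable if and only if there is no $R\subset S$ such that $W_R$ is finite or two-ended and $G-R$ is disconnected.

In particular, if $L$ is unseparable, then no set of at most two vertices disconnects $G$. In that case also $|S|\ge3$, because $L$ is connected and is not a simplex.

### Hyperbolic groups

See [GH, Chapters 7 and 8]. The group $W$ acts by homeomorphisms on the compact metrizable space $W\cup X$. For $A\subset W$, let $\partial A$ be the set of limit points of $A$ in $X$. It is nonempty exactly when $A$ is infinite. A two-ended subgroup has two limit points.

Put $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$. A sequence $x_n$ in $W$ converges to a point of $X$ if and only if $(x_n|x_m)\to\infty$. In that case $y_n$ has the same limit if and only if $(x_n|y_n)\to\infty$.

A subgroup fixing a point of $X$ is either finite, or two-ended and fixes both its ends. In the second case it maps onto $\mathbb Z$. Thus:

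**(F5)** A subgroup that is generated by involutions and fixes a point of $X$ is finite.

## 3. Folding the boundary

For $s\in S$, let $F_s\subset X$ be the fixed set of $s$, and define the open *half-space*
$$U_s=X\setminus\partial(sH_s).$$
Thus $\xi\in U_s$ means that $s\in D(w)$ for all $w$ near $\xi$. Likewise, $\xi\in sU_s$ means that $s\notin D(w)$ for all $w$ near $\xi$.

**Lemma 1.** $X=U_s\sqcup F_s\sqcup sU_s$.

*Proof.* The sets $U_s$ and $sU_s$ are disjoint and are exchanged by $s$, so they miss $F_s$. A point $\xi$ in neither set is the limit of sequences $x_n\in H_s$ and $y_n\in sH_s$. By (F1), a geodesic from $x_n$ to $y_n$ contains an edge $\{z_n,sz_n\}$. Every vertex $z$ of this geodesic satisfies $(x_n|z)\ge(x_n|y_n)$, by the triangle inequality. So both $z_n$ and $sz_n$ tend to $\xi$, and $s\xi=\xi$. ∎

For $T\subset S$, define
$$C_T=\partial\{w:D(w)\subset T\},\qquad U_T=\bigcup_{t\in T}U_t.$$
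Write $C_s$ for $C_{\{s\}}$. The sets $C_T$ are compact, and $C_\emptyset=\partial\{1\}=\emptyset$. By (F2), the set $\{w:D(w)\subset\{s\}\}$ is a transversal for $W_{S\setminus\{s\}}$. It is infinite by (F4), so $C_s\neq\emptyset$.

**Lemma 2.** *We have $C_T=X\setminus U_{S\setminus T}$. Consequently $C_T\cap C_{T'}=C_{T\cap T'}$ and $C_T\subset U_T$.*

*Proof.* By definition, $C_T$ misses $U_r$ for each $r\notin T$.

Conversely, let $\xi\notin U_{S\setminus T}$, and let $Q$ be the set of generators fixing $\xi$. The group $W_Q$ is finite by (F5). Choose $w_n\to\xi$, and replace each $w_n$ by the shortest element of $W_Qw_n$. Then still $w_n\to\xi$, and now $D(w_n)\cap Q=\emptyset$. If $r\notin T\cup Q$, then $\xi\in rU_r$ by Lemma 1, so $r\notin D(w_n)$ for large $n$. Thus eventually $D(w_n)\subset T$, and $\xi\in C_T$.

The formula for intersections follows. The case $T=\emptyset$ gives $X=U_S$, and hence $C_T\subset U_T$ for every $T$. ∎

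**Lemma 3 (folding).** *Let $S=T\sqcup R$. Then $C_T\subset U_T\subset X\setminus\partial W_R$, and $C_T$ is a retract of $X\setminus\partial W_R$. In particular, $C_T$ is a retract of $U_T$.*

*Proof.* The inclusions follow from Lemma 2 and (F3). We obtain the retraction by extending the map $f$ of (F2).

First, $f$ does not increase distances. Indeed, let $v=f(w)$ and $t\in S$, so that $f(wt)=f(vt)$. If $D(vt)\cap R=\emptyset$, then $f(vt)=vt$. Otherwise (F1) gives $vt=rv$ for some $r\in R$, and $f(vt)=v$.

Now let $\xi\in X\setminus\partial W_R$. Then $|p(w)|$ is bounded by some constant $c$ for $w$ near $\xi$. If it were not, there would be $w_n\to\xi$ with $(w_n|p(w_n))=|p(w_n)|\to\infty$. This would give $p(w_n)\to\xi$, so $\xi\in\partial W_R$.

For $x,y\in W$ near $\xi$ we therefore have
$$(f(x)|f(y))\ge(x|y)-c.$$
So $f(w)$ has a limit $f(\xi)\in C_T$ as $w\to\xi$. An extension by limits from a dense set into a metrizable space is continuous. Each point of $C_T$ is a limit of elements fixed by $f$, so the extension is the identity on $C_T$. ∎

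**Proposition 4.** *Suppose that $X$ is locally path connected, that each $U_s$ is connected, and that each $F_s$ is nowhere dense. Then $G$ is a minor of $X$.*

*Proof.* Let $e=\{s,t\}$ be an edge of $G$. We first show that $U_s\cap U_t\ne\emptyset$. Since $W_e$ is finite and $F_s\cup F_t$ is nowhere dense, some orbit $W_e\xi\subset X$ misses $F_s\cup F_t$. Every coset $W_ew$ meets $H_s\cap H_t$, in a longest element. Applying this to a sequence tending to $\xi$, we find $g\in W_e$ with $g\xi\in\partial(H_s\cap H_t)$. This point lies in none of $F_s$, $F_t$, $sU_s$, $tU_t$. By Lemma 1 it lies in $U_s\cap U_t$.

Thus the open sets $U_s$ and $U_e$ are connected, hence path connected. By Lemma 3, so are $C_s$ and $C_e$.

By Lemma 2, the nonempty compact sets $C_s$ are pairwise disjoint. For each edge $e=\{s,t\}$, choose an arc $a_e\subset C_e$ from $C_s$ to $C_t$ that meets $C_s\cup C_t$ only in its endpoints. Lemma 2 also gives
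$$C_e\cap C_u=\emptyset\ \text{ for vertices } u\notin e,\qquad C_e\cap C_{e'}\subset C_s\cup C_t\ \text{ for edges } e'\neq e.$$
So the interior of $a_e$ misses every other arc $a_{e'}$ and every set $C_u$.

In each $C_s$, join the endpoints lying there by a finite tree, possibly a point. To do so, add arcs one at a time, stopping each when it first meets the tree already built. These trees and the arcs $a_e$ form a finite graph in $X$. Collapsing the trees gives $G$. ∎

## 4. Half-spaces in the Sierpiński curve are connected

If a half-space had several components, we could reflect just one of them and leave the others fixed. The next lemma shows that this is impossible.

**Lemma 5.** *Let $Y$ be a circle or a Sierpiński curve. Let $\sigma$ be a continuous involution of $Y$ with fixed set $F$. Suppose that $Y=U\sqcup F\sqcup\sigma U$ with $U$ open and nonempty. Then $U$ is connected and $F$ is nowhere dense.*

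*Proof.* Let $A$ be a component of $U$. By local connectedness, the components of $U$ are open and their frontiers lie in $F$. Both conclusions follow if $A\cup\sigma A$ is dense. Suppose instead that it misses a nonempty open set $B$.

Define $\tau$ to be $\sigma$ on $A\cup\sigma A$ and the identity elsewhere. The two rules agree on the frontier of $A\cup\sigma A$. So $\tau$ is a continuous involution, different from the identity, that fixes $B$ pointwise.

If $Y$ is a circle, remove a small open arc contained in $B$. On the remaining interval $\tau$ is an increasing involution, hence the identity. This is a contradiction.

Now let $Y$ be the standard Sierpiński carpet in $S^2$. The boundaries of its complementary discs are exactly its nonseparating simple closed curves (see [Wh] and [KK, §2]), so $\tau$ permutes them. Extend $\tau$ over the discs by coning. Their diameters tend to zero, so this gives a homeomorphism $\hat\tau$ of $S^2$. The set $B$ contains the boundary of some complementary disc. Since $\hat\tau$ preserves that disc and fixes its boundary pointwise, it preserves the orientation of $S^2$.

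Fix $a\in A$. A path in $Y$ from $a$ to $\sigma a$ first leaves $A$ at a point $x\in F$. A path in $Y\setminus\{x\}$ from $a$ to $\sigma a$ first leaves $A$ at another point $y\in F$. The union of the two initial segments contains an arc $\alpha$ from $x$ to $y$ with interior in $A$.

Then $J=\alpha\cup\tau\alpha$ is a simple closed curve. The map $\hat\tau$ reverses its orientation and fixes only the points $x,y$ on it. As $\hat\tau$ preserves the orientation of $S^2$, it must exchange the two sides of $J$. So $x$ and $y$ are its only fixed points in $S^2$. But it fixes the infinite set $B$ pointwise, a contradiction. ∎

**Corollary 6.** *If $X$ is a circle or a Sierpiński curve, then $G$ is a minor of $X$.*

*Proof.* Each $U_s$ contains $C_s$ and so is nonempty. Apply Lemma 1, Lemma 5 and Proposition 4. ∎

## 5. Proof of the Theorem

Consider the condition

$(*)$ $\quad L$ is unseparable, $\operatorname{pcd}(L)=1$, and $L$ is not a 3-cycle.

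**Step 1. If $X$ is a Sierpiński or Menger curve, then $(*)$ holds.**

By (B), $\operatorname{pcd}(L)=1$. If $L$ were a 3-cycle, then $W$ would be a cocompact hyperbolic triangle group and $X$ would be a circle.

Suppose that $G-R$ is disconnected. Split $T=S\setminus R$ into nonempty sets $T_1,T_2$ with no edges between them. By (F3), the open sets $U_{T_1}$ and $U_{T_2}$ are disjoint. They cover $C_T$, and both meet it, since $\emptyset\ne C_t\subset C_T\cap U_t$ for $t\in T$. So $C_T$ is disconnected. By Lemma 3, so is $X\setminus\partial W_R$. Hence $\partial W_R$ is infinite, and $W_R$ is neither finite nor two-ended. By (U), $L$ is unseparable.

**Step 2. If $(*)$ holds, then $X$ is a Sierpiński or Menger curve.**

Suppose that $W$ splits nontrivially over a finite or two-ended subgroup. Let $Y_s$ be the fixed subtree of $s\in S$ in the Bass–Serre tree. Finite groups have fixed points, so each $Y_s$ is nonempty, and $Y_s$ meets $Y_t$ whenever $s,t$ are adjacent in $G$. Since $W$ has no fixed point, Helly's property for subtrees gives $a,b\in S$ with $Y_a\cap Y_b=\emptyset$.

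Let $m$ be the midpoint of an edge on the shortest path from $Y_a$ to $Y_b$, and put $R=\{s:m\in Y_s\}$. The group $W_R$ fixes that edge, so it is finite or two-ended. For $s\notin R$, the tree $Y_s$ lies on one side of $m$. Adjacent generators give the same side, while $a$ and $b$ give opposite sides. Thus $G-R$ is disconnected, contrary to (U).

By (A) and (B), it remains to exclude the circle. If $X$ is a circle, Corollary 6 shows that the connected graph $G$ is a path or a cycle. It has at least three vertices, and no set of at most two vertices disconnects it. So it is a triangle. As $W$ is infinite, $L$ is then a 3-cycle, contrary to $(*)$.

**Step 3. If $X$ is a Sierpiński curve, then $L$ is planar.**

Collapsing subtrees preserves planarity, so $G$ is planar by Corollary 6. Embed $G$ in $S^2$.

Let $\Delta$ be a 2-simplex of $L$. By Step 1, deleting its three vertices leaves $G$ connected. So all of $G\setminus\partial\Delta$ lies on one side of the triangle $\partial\Delta$, and the other side is a face of $G$. Fill this face with $\Delta$. Different 2-simplices use different faces, so the 2-skeleton of $L$ embeds in $S^2$.

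There is no 3-simplex in $L$. Its boundary would be all of $S^2$, so it would contain every vertex and $W$ would be finite. Thus $L$ embeds in $S^2$. It is not all of $S^2$, because $\operatorname{pcd}(L)=1$. So $L$ is planar.

**Step 4. If $L$ is planar and unseparable, then $\operatorname{pcd}(L)=1$ and $X$ embeds in $S^2$.**

By (B), $\operatorname{pcd}(L)=\dim X\ge0$. Each space $L\setminus\Delta$ in the definition of pcd deformation retracts to a connected planar complex. Its reduced cohomology therefore vanishes outside degree 1, and $\operatorname{pcd}(L)=1$.

Embed $L$ in $S^2$. The graph $G$ is 2-connected, so each of its faces is a disc bounded by a cycle. The open 2-simplices of $L$ are faces. Call the other faces *holes*.

The boundary cycle $Z$ of a hole is a full subcomplex of $L$, for two reasons.

- It has no chord $\{u,v\}$. Such a chord and an arc across the hole would form a simple closed curve separating vertices of $Z$, so $G-\{u,v\}$ would be disconnected.
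- It does not bound a 2-simplex. Otherwise that simplex and the hole would fill $S^2$, and $L$ would be a simplex.

For each hole, add a Coxeter generator that commutes with the vertices of its boundary cycle and has infinite-order product with all other generators. By fullness, the new nerve is $L$ with a cone filling each hole. It triangulates $S^2$, so $X$ embeds in $S^2$ by (C).

**Conclusion.** By Steps 1 and 2, $X$ is one of the two curves exactly when $(*)$ holds. In that case, Steps 3 and 4 show that $X$ is the Sierpiński curve if $L$ is planar, and the Menger curve if it is not.

For planar unseparable $L$, the condition $\operatorname{pcd}(L)=1$ is automatic by Step 4. This gives part 1. A nonplanar $L$ is not a 3-cycle, which gives part 2. ∎
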